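\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Existence and density of Dixmier traces follow from one application of the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Sukochev and Zanin proved that a fully symmetric operator ideal with a nonzero continuous trace carries Dixmier traces, and that these are weak$^*$ dense among its fully symmetric traces. We give a short proof which uses only the Hahn--Banach theorem and Ky Fan's maximum principle. Existence and density turn out to be two cases of the same statement.
\end{abstract}

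\maketitle

\section{Introduction}

The first singular traces were found by J. Dixmier \cite{Dixmier}. Let $B(H)$ be the algebra of bounded operators on a separable infinite-dimensional Hilbert space $H$. Let $\mu(0,A)\geq\mu(1,A)\geq\cdots$ be the singular values of $A\in B(H)$, and write
$$S_A(n)=\sum_{k=0}^n\mu(k,A),\quad n\geq0.$$
A concave increasing function $\psi$, positive on $(0,\infty)$, determines the Marcinkiewicz ideal
$$\M_\psi=\Big\{A\in B(H):\ \sup_{n\geq0}\frac{S_A(n)}{\psi(n+1)}<\infty\Big\}.$$
Dixmier showed that, if $\psi(2t)/\psi(t)\to1$ as $t\to\infty$ and $\omega$ is a suitably invariant state on $l_\infty$, then
\begin{equation}\label{dixmier formula}
\tau_{\psi,\omega}(A)=\omega\Big(\Big\{\frac{S_A(n)}{\psi(n+1)}\Big\}_{n\geq0}\Big),\quad A\geq0,
\end{equation}
extends to a trace on $\M_\psi$.

The right hand side of \eqref{dixmier formula} increases with $S_A$. Traces with this property are called fully symmetric; they were studied systematically in \cite{DPSS}. Kalton, Sedaev and Sukochev \cite{KSS} obtained the following converse to Dixmier's result.

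\begin{thm}\label{kss} Suppose that $\liminf_{t\to\infty}\psi(2t)/\psi(t)=1$. Up to a scalar factor, formula \eqref{dixmier formula} describes all fully symmetric traces on $\M_\psi$.
\end{thm}

Wodzicki \cite{Wodzicki} investigated formulae of this type on other ideals. There, the sequence in \eqref{dixmier formula} may be unbounded, so that finiteness becomes an issue as well as additivity. The general result is due to Sukochev and Zanin \cite[Theorem 1.2]{SZ}.

\begin{thm}\label{main} Let $\E$ be a fully symmetric operator ideal which admits a nonzero continuous trace. Then Dixmier traces on $\E$ exist, and they form a weak$^*$ dense subset of the set of fully symmetric traces on $\E$.
\end{thm}

Positive traces are automatically continuous. The words ``nonzero continuous'' are left implicit in \cite{SZ}, and they cannot be omitted (see Remark \ref{continuity}).

The proof in \cite{SZ} has several stages. A fully symmetric trace is supplied by the existence theorem of \cite{SZcrelle}. It is approximated by its ``relatively normal'' parts, whose additivity rests on a theorem from interpolation theory. These parts are then identified as Dixmier traces by means of Theorem \ref{kss}.

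Our proof needs none of these results. We show (Theorem \ref{dominated}) that, if $q$ is a sublinear functional on the positive cone of $\E$ which increases with $S_A$, and if $B\geq0$, then some Dixmier trace $\tau$ satisfies
$$\tau\leq q,\qquad \tau(B)=\inf_{m\geq1}\frac1m\,q(B^{\oplus m}),$$
provided that the infimum is positive. Taking the norm for $q$ gives existence. Taking a fully symmetric trace for $q$ gives density, and even exact agreement on any prescribed finite set. The point is to apply the Hahn--Banach theorem on the space of all sequences dominated by some $S_A$, $A\in\E$, and to divide by $\psi$ only afterwards. Finiteness and additivity on the whole ideal then take one line each.

Several ingredients are borrowed. Viewing a trace as a functional of the partial sums, and extending it by an invariant Hahn--Banach argument, is the method of \cite{KSS} for Marcinkiewicz spaces; see \cite{LU} for a version with tail sums. The quantity $\lim_m\frac1m\|B^{\oplus m}\|_\E$, and the construction of traces under a monotone sublinear functional, appear in \cite{SZcrelle}. The definition of Dixmier traces on a general ideal is that of \cite{SZ}. The averaging in \eqref{p def} is the classical device of Banach and of Agnew and Morse \cite{AM}.

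Theorem \ref{main} is proved in Sections \ref{sec invariant}--\ref{sec dense}. Section \ref{sec normal}, which is not needed for that proof, recovers Theorem \ref{kss} and the description of relatively normal traces from \cite{SZ}.

\section{Preliminaries}

Sequences are indexed by $n\geq0$, and operations on them are pointwise. We write $f\leq_e g$ if $f(n)\leq g(n)$ for all sufficiently large $n$. ``Increasing'' is meant in the weak sense. The dilations are
$$(\sigma_mf)(n)=f(\lfloor n/m\rfloor),\quad m\geq1.$$
They satisfy $\sigma_k\sigma_m=\sigma_{km}$ and $\sigma_m(fg)=\sigma_mf\cdot\sigma_mg$. The operator norm is denoted by $\|\cdot\|$, and $B\prec\prec A$ means $S_B\leq S_A$.

\begin{defi} A nonzero two-sided ideal $\E\subset B(H)$ with a complete norm $\|\cdot\|_\E$ is fully symmetric if $B\prec\prec A\in\E$ implies $B\in\E$ and $\|B\|_\E\leq\|A\|_\E$. A trace on $\E$ is a unitarily invariant linear functional. A trace $\varphi$ is fully symmetric if $\varphi(B)\leq\varphi(A)$ whenever $A,B\in\E$ are positive and $B\prec\prec A$.
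\end{defi}

From now on $\E$ is a fully symmetric ideal. It is spanned by its positive cone $\E_+$. A positive functional $\varphi$ on $\E$ is continuous: otherwise there would be $A_k\geq0$ with $\|A_k\|_\E\leq2^{-k}$ and $\varphi(A_k)\geq k$, and $\varphi(\sum_kA_k)$ could not be finite. In particular, fully symmetric traces belong to $\E^*$.

A state $\omega$ on $l_\infty$ is singular if it annihilates the finitely supported sequences, and dilation invariant if $\omega\circ\sigma_m=\omega$ for all $m$. For a possibly unbounded sequence $x\geq0$, put
$$\omega(x)=\sup\{\omega(y):\ y\in l_\infty,\ 0\leq y\leq x\}=\lim_{N\to\infty}\omega(\min\{x,N\}).$$
This extension is monotone and positively homogeneous. It is additive because
$$\min\{x+y,N\}\leq\min\{x,N\}+\min\{y,N\}\leq\min\{x+y,2N\}.$$

\begin{defi}[{\cite[Definition 4.4]{SZ}}] Let $\M_\psi\subset\E$, and let $\omega$ be a dilation invariant singular state. If the functional \eqref{dixmier formula} is finite and additive on $\E_+$, its linear extension to $\E$ is a Dixmier trace.
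\end{defi}

Clearly, a Dixmier trace is a fully symmetric trace. It is nonzero, since it takes the value $1$ at
$$D_\psi=\diag(\psi(1),\psi(2)-\psi(1),\psi(3)-\psi(2),\dots).$$

We need three elementary facts about operators $A,B\in\E_+$.

First, Ky Fan's maximum principle says that $S_A(n)$ is the supremum of ${\rm Tr}(AP)$ over projections $P$ of rank at most $n+1$. This gives $S_{A+B}\leq S_A+S_B$ and, by taking the join of two projections, $S_A(j)+S_B(j)\leq S_{A+B}(2j+1)$. Since $2\lfloor n/3\rfloor+1\leq n$ for $n\geq1$, we obtain
\begin{equation}\label{ky fan}
\sigma_3(S_A+S_B)\leq_e S_{A+B}\leq S_A+S_B.
\end{equation}

Second, choose isometries $V_1,\dots,V_m$ with $\sum_jV_jV_j^*=1$, and set
$$A^{(m)}=\frac1mA^{\oplus m}=\frac1m\sum_{j=1}^mV_jAV_j^*\in\E_+.$$
Every bounded operator is a linear combination of unitaries, so every trace $\theta$ satisfies $\theta(V_jAV_j^*)=\theta(AV_j^*V_j)=\theta(A)$. Hence
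\begin{equation}\label{trace of copies}
\theta(A^{(m)})=\theta(A).
\end{equation}
From $\mu(A^{(m)})=\frac1m\sigma_m\mu(A)$ we get
\begin{equation}\label{sums of copies}
S_{A^{(m)}}\leq\sigma_mS_A,\qquad S_{A^{(m)}}(n)\leq\frac{n+1}m\|A\|.
\end{equation}

Third, the operator $A\boxplus B=\diag\mu(A)+\diag\mu(B)\in\E_+$ satisfies
\begin{equation}\label{cone}
S_{A\boxplus B}=S_A+S_B.
\end{equation}

\begin{defi} A gauge is a subadditive, positively homogeneous function $q:\E_+\to[0,\infty)$ such that $q(B)\leq q(A)$ whenever $B\prec\prec A$.
\end{defi}

The norm of $\E$ is a gauge, and so is every fully symmetric trace. Any gauge takes the same value at $A$ and at $\diag\mu(A)$, so $q(A\boxplus B)\leq q(A)+q(B)$.

\section{Gauges produce invariant functionals}\label{sec invariant}

Here we construct the sublinear functional to which the Hahn--Banach theorem will be applied. Its properties are collected in Lemma \ref{sublinear}.

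Let $X$ be the set of real sequences $f$ such that $|f|\leq S_A$ for some $A\in\E_+$. By \eqref{cone}, $X$ is a linear space. It is stable under multiplication by bounded real sequences. It is also stable under dilations, because $\sigma_mS_A\leq S_A$.

\begin{defi} A linear functional $L:X\to\mathbb{R}$ is invariant if $L\circ\sigma_m=L$ for all $m$, and $L(f)\leq0$ whenever $f\leq_e0$.
\end{defi}

In particular, an invariant functional is positive and vanishes on finitely supported sequences.

Let $\mathfrak{T}$ be the convex hull of $\{\sigma_m\}_{m\geq1}$. It is a commutative semigroup of operators on $X$ which contains the identity, and its elements preserve the relation $\leq_e$. Since $S_A$ is increasing, each $T\in\mathfrak{T}$ satisfies
\begin{equation}\label{T bounds}
\sigma_mS_A\leq TS_A\leq S_A\quad\mbox{for all sufficiently large }m.
\end{equation}
Given a gauge $q$, define $p:X\to[0,\infty)$ by
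\begin{equation}\label{p def}
p(f)=\inf\{q(A):\ A\in\E_+,\ Tf\leq_eS_A\mbox{ for some }T\in\mathfrak{T}\}.
\end{equation}

\begin{lem}\label{sublinear} The functional $p$ is sublinear, and every linear functional $L\leq p$ on $X$ is invariant. Moreover,
\begin{equation}\label{p bounds}
\inf_{m\geq1}q(B^{(m)})\leq p(S_B)\leq q(B),\quad B\in\E_+.
\end{equation}
\end{lem}
\begin{proof} Positive homogeneity is clear. If $T_1f_1\leq_eS_{A_1}$ and $T_2f_2\leq_eS_{A_2}$, then
$$T_1T_2(f_1+f_2)\leq_eT_2S_{A_1}+T_1S_{A_2}\leq S_{A_1}+S_{A_2}=S_{A_1\boxplus A_2}.$$
Thus $p(f_1+f_2)\leq q(A_1)+q(A_2)$, and $p$ is subadditive.

Let $L\leq p$ be linear. If $f\leq_e0$, then $L(f)\leq p(f)=0$. If $|f|\leq S_A$ and $T=\frac1N\sum_{j=0}^{N-1}\sigma_m^j$, then
$$T(f-\sigma_mf)=\frac1N(f-\sigma_m^Nf)\leq\frac2NS_A.$$
Hence $L(f-\sigma_mf)\leq\frac2Nq(A)$ for every $N$. The same holds for $-f$, so $L(\sigma_mf)=L(f)$.

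The upper bound in \eqref{p bounds} is immediate. For the lower bound, let $B\neq0$ and suppose that $(TS_B)(n)\leq S_A(n)$ for $n\geq n_0$. Then $A\neq0$. By \eqref{sums of copies} and \eqref{T bounds}, for all sufficiently large $m$ we have
\begin{align*}
S_{B^{(m)}}(n)&\leq(\sigma_mS_B)(n)\leq(TS_B)(n)\leq S_A(n),&& n\geq n_0,\\
S_{B^{(m)}}(n)&\leq\frac{n_0}m\|B\|\leq\|A\|\leq S_A(n),&& n<n_0.
\end{align*}
So $B^{(m)}\prec\prec A$, and $q(B^{(m)})\leq q(A)$.
\end{proof}

\section{Invariant functionals produce Dixmier traces}

The next lemma turns an invariant functional on $X$ into a state on $l_\infty$ and a Dixmier trace on $\E$.

\begin{lem}\label{state} Let $L$ be an invariant functional, and let $\psi$ be concave and increasing. Suppose that the positive sequence $w=\{\psi(n+1)\}_{n\geq0}$ lies in $X$ and that $L(w)=1$. Then
$$\omega(x)=L(xw),\quad x=\bar x\in l_\infty,$$
defines a dilation invariant singular state, $\tau_{\psi,\omega}$ is a Dixmier trace on $\E$, and
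$$\tau_{\psi,\omega}(A)\leq L(S_A),\quad A\in\E_+.$$
\end{lem}
\begin{proof} Since $w\in X$ and $\E$ is fully symmetric, we have $\M_\psi\subset\E$. Extended by complex linearity, $\omega$ is clearly a singular state. As $w$ is increasing,
$$|(\sigma_mx)w-\sigma_m(xw)|=|\sigma_mx|\,(w-\sigma_mw)\leq\|x\|_\infty(w-\sigma_mw).$$
The positive functional $L$ vanishes on the right hand side. Therefore
$$\omega(\sigma_mx)=L(\sigma_m(xw))=L(xw)=\omega(x).$$

For $0\leq f\in X$, the definition of the extension of $\omega$ gives
\begin{equation}\label{truncation}
\omega(f/w)=\lim_{N\to\infty}L(\min\{f,Nw\})\leq L(f).
\end{equation}
In particular, $\tau_{\psi,\omega}(A)=\omega(S_A/w)\leq L(S_A)<\infty$ for $A\in\E_+$.

Finally, let $A,B\in\E_+$, and put $g=S_A+S_B$ and $d=g-S_{A+B}$. By \eqref{ky fan}, $0\leq d\leq_eg-\sigma_3g$. Hence $L(d)=0$, and $\omega(d/w)=0$ by \eqref{truncation}. Since $\omega$ is additive on positive sequences,
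$$\tau_{\psi,\omega}(A)+\tau_{\psi,\omega}(B)=\tau_{\psi,\omega}(A+B)+\omega(d/w)=\tau_{\psi,\omega}(A+B).\qedhere$$
\end{proof}

\section{Dixmier traces exist and are dense}\label{sec dense}

We now combine the two lemmas. Both assertions of Theorem \ref{main} are consequences of the following result.

\begin{thm}\label{dominated} Let $q$ be a gauge, and let $B\in\E_+$ satisfy $\inf_mq(B^{(m)})>0$. There is a Dixmier trace $\tau$ on $\E$ such that $\tau\leq q$ on $\E_+$ and $\tau(B)=\inf_mq(B^{(m)})$.
\end{thm}
\begin{proof} Define $p$ by \eqref{p def} and put $c=p(S_B)$. By \eqref{p bounds}, $c\geq\inf_mq(B^{(m)})>0$. The Hahn--Banach theorem provides a linear functional $L\leq p$ on $X$ with $L(S_B)=c$, and $L$ is invariant by Lemma \ref{sublinear}. The function
$$\psi(t)=\frac1c\int_0^t\mu(\lfloor s\rfloor,B)\,ds$$
is concave and increasing, and $\psi(n+1)=S_B(n)/c$. So Lemma \ref{state} yields a Dixmier trace $\tau=\tau_{\psi,\omega}$ with
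$$\tau(A)\leq L(S_A)\leq p(S_A)\leq q(A),\quad A\in\E_+.$$
Formula \eqref{dixmier formula} gives $\tau(B)=c$. By \eqref{trace of copies}, $c=\tau(B^{(m)})\leq q(B^{(m)})$ for every $m$, so $c$ equals the infimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] \emph{Existence.} Let $\theta$ be a nonzero continuous trace, and choose $B\in\E_+$ with $\theta(B)\neq0$. By \eqref{trace of copies},
$$\|B^{(m)}\|_\E\geq|\theta(B)|/\|\theta\|_{\E^*},\quad m\geq1.$$
Theorem \ref{dominated} with $q=\|\cdot\|_\E$ gives a Dixmier trace.

\emph{Density.} Let $\varphi$ be a nonzero fully symmetric trace, and let $A_1,\dots,A_r\in\E$. We find a Dixmier trace which agrees with $\varphi$ at all these operators. Since $\E_+$ spans $\E$, we may assume that they are positive. After adding one more operator to the list, we may also assume that $B=A_1+\dots+A_r$ satisfies $\varphi(B)>0$. By \eqref{trace of copies} and Theorem \ref{dominated} with $q=\varphi$, there is a Dixmier trace $\tau\leq\varphi$ with $\tau(B)=\varphi(B)$. The numbers $\varphi(A_i)-\tau(A_i)$ are nonnegative and have sum zero, so they all vanish.

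Thus every weak$^*$ neighbourhood of $\varphi$ contains a Dixmier trace. The zero trace is the limit of $\tau_{N\psi,\omega}=\frac1N\tau_{\psi,\omega}$ as $N\to\infty$, where $\tau_{\psi,\omega}$ is any Dixmier trace.
\end{proof}

In both parts of the proof one may add $\diag(2^{-k})\in\E_+$ to $B$, so $\psi$ can be taken strictly increasing if desired.

\begin{rem}\label{continuity} Theorem \ref{main} fails if a discontinuous trace is allowed in the hypothesis. Consider the fully symmetric ideal $\E=\{A:\ S_A(n)=o(\log n)\}$ with the norm $\sup_nS_A(n)/\log(n+2)$. By \eqref{sums of copies}, $\|A^{(m)}\|_\E\to0$ for every $A\in\E_+$. So, by \eqref{trace of copies}, all continuous traces vanish, and there are no Dixmier traces. On the other hand, by \cite{DFWW}, an operator $A\in\E_+$ lies in the linear span of the commutators $[C,Y]$, $C\in\E$, $Y\in B(H)$, if and only if $\diag(S_A(n)/(n+1))\in\E$. A rank one projection fails this test. Hence $\E$ has a nonzero trace.
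\end{rem}

\section{Representation of relatively normal traces}\label{sec normal}

We close by noting that the same two lemmas give the representation theorems of \cite{KSS} and \cite{SZ}. It suffices to prescribe $L$ on every $S_A$ rather than on a single one.

\begin{thm}\label{normal} Let $\varphi$ be a fully symmetric trace on $\E$ and let $\M_\psi\subset\E$, with $\psi$ scaled so that $\varphi(D_\psi)=1$. There is a Dixmier trace $\tau_{\psi,\omega}$ on $\E$ such that
\begin{equation}\label{normal part}
\tau_{\psi,\omega}(A)=\sup\{\varphi(C):\ C\in\M_\psi,\ 0\leq C\prec\prec A\},\quad A\in\E_+.
\end{equation}
\end{thm}
\begin{proof} Take $q=\varphi$ in \eqref{p def}. By \eqref{trace of copies} and \eqref{p bounds}, $p(S_A)=\varphi(A)$ for $A\in\E_+$. By \eqref{cone}, $p$ is therefore additive on the convex cone $K=\{S_A:\ A\in\E_+\}$. Consequently, $f-g\mapsto p(f)-p(g)$, $f,g\in K$, is a well defined linear functional on $K-K$. It is dominated by $p$, because $p$ is subadditive. Extend it to a linear functional $L\leq p$ on $X$. Then $L$ is invariant and $L(S_A)=\varphi(A)$ for all $A\in\E_+$. Apply Lemma \ref{state} with $w=S_{D_\psi}$.

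A minimum of two increasing concave sequences is increasing and concave. Applying this to $S_A$ and $Nw$, both extended by zero at $n=-1$, we find a positive diagonal operator $C_N\in\M_\psi$ with $S_{C_N}=\min\{S_A,Nw\}$. By \eqref{truncation}, $\tau_{\psi,\omega}(A)=\lim_N\varphi(C_N)$. Each $C_N$ is admissible in \eqref{normal part}, and each admissible $C$ satisfies $C\prec\prec C_N$ for some $N$. This proves \eqref{normal part}.
\end{proof}

The scaling is possible whenever $\varphi$ does not vanish on $\M_\psi$. For $\E=\M_\psi$, the right hand side of \eqref{normal part} is $\varphi(A)$, and we obtain Theorem \ref{kss}. In general, $\varphi$ is called relatively normal in \cite{SZ} when it coincides with this right hand side for some $\psi$. Thus every nonzero relatively normal trace is a Dixmier trace, which is \cite[Theorem 5.2]{SZ}.

\begin{thebibliography}{99}
\bibitem{AM} Agnew R., Morse A. {\it Extensions of linear functionals, with applications to limits, integrals, measures, and densities.} Ann. of Math. (2) {\bf 39} (1938), no. 1, 20--30.
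\bibitem{Dixmier} Dixmier J. {\it Existence de traces non normales.} C. R. Acad. Sci. Paris S\'er. A-B {\bf 262} (1966), A1107--A1108.
\bibitem{DPSS} Dodds P., de Pagter B., Semenov E., Sukochev F. {\it Symmetric functionals and singular traces.} Positivity {\bf 2} (1998), no. 1, 47--75.
\bibitem{DFWW} Dykema K., Figiel T., Weiss G., Wodzicki M. {\it Commutator structure of operator ideals.} Adv. Math. {\bf 185} (2004), no. 1, 1--79.
\bibitem{KSS} Kalton N., Sedaev A., Sukochev F. {\it Fully symmetric functionals on a Marcinkiewicz space are Dixmier traces.} Adv. Math. {\bf 226} (2011), 3540--3549.
\bibitem{LU} Levitina G., Usachev A. {\it Dixmier-type traces on semifinite symmetric spaces.} arXiv:2401.05095.
\bibitem{SZcrelle} Sukochev F., Zanin D. {\it Traces on symmetrically normed operator ideals.} arXiv:1108.2598.
\bibitem{SZ} Sukochev F., Zanin D. {\it Dixmier traces are weak$^*$ dense in the set of all fully symmetric traces.} arXiv:1403.4718.
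\bibitem{Wodzicki} Wodzicki M. {\it Vestigia investiganda.} Mosc. Math. J. {\bf 2} (2002), no. 4, 769--798.
\end{thebibliography}
\end{document}
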